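\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\K}{\Bbbk}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
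\newcommand{\Rf}{\mathbf{R}f}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RsHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Lotimes}[1]{\otimes^{\mathbf{L}}_{#1}}
\newcommand{\twist}{\mathsf{Twist}_X}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{\textsc{Noncommutative Twists via Idempotent Ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Wemyss attach a sheaf of algebras $\cD$ and a twist functor to a crepant contraction with a suitable tilting bundle. Over hypersurface singularities, they prove that $\cD$ is relatively spherical exactly when it is perfect and Cohen--Macaulay, that this always holds when the non-isomorphism locus has codimension at least three, and that the twist is then an autoequivalence. We give a short proof of the whole theorem, without mutation, Auslander--Reiten duality or spherical functors. The criterion reduces to splitting one map of modules. The autoequivalence follows from a general fact: an idempotent ideal in a symmetric order is tilting if its quotient has codimension at least two, and projective dimension at most three on both sides. The same fact shows that the twist is invertible for every $3$-fold crepant resolution with such a bundle.
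\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crepant contractions are a basic source of derived symmetries. For $3$-fold flops, these can be built by twisting over deformation algebras \cite{Toda,DW1}. Donovan and Wemyss \cite{DW} extended the construction to contractions $f\colon X\to Y$ of any dimension $d$ which carry a relative tilting bundle with a trivial summand.

The bundle gives a sheaf of algebras $\cA$ on $Y$, derived equivalent to $X$, and the trivial summand gives an ideal $\cI$. The quotient $\cD=\cA/\cI$ is supported in the locus $Z$ over which $f$ fails to be an isomorphism. Transported to $X$, the module $\cD$ becomes a complex $\cE$, and $\RsHom_{\cA}(\cI,-)$ becomes a functor $\twist$. The definitions are recalled in \S\ref{sec setting}.

\subsection{The Twist Theorem}
The purpose of this paper is to give a short proof of the main theorem of \cite{DW}, which appears there as 1.5 and 5.7.

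\begin{thm}[=\ref{main}]\label{main intro}
In the setup \ref{global setup}, suppose that $\widehat{\cO}_{Y,z}$ is a hypersurface at each closed point $z\in Z$. Then the two conditions below are equivalent.
\begin{enumerate}
\item The sheaf $\cD$ is Cohen--Macaulay, and the complex $\cE$ is perfect.
\item At each closed point of $Z$, the sheaf $\cD$ is relatively spherical.
\end{enumerate}
Both hold when $\dim Z\leq d-3$, and either implies that $\twist$ is an autoequivalence of $\Db(\coh X)$.
\end{thm}

The proof has two independent steps.
\begin{itemize}
\item Complete locally, $\cD$ is the stable endomorphism algebra of a module $K$. A spherical algebra has no $\Ext^2$ into its simple modules, or else it has no $\Ext^3$. We show in \ref{local thm} that the first forces $\Ext^1(K,K)=0$, and that the second forces $\Omega K\cong K$, by a splitting argument. Either way, the matrix factorisation of $K$ gives a resolution of length at most three.
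\item This bound on projective dimension, with crepancy and the identity $\cI^2=\cI$, already makes the twist invertible. The proof, in \ref{tilting thm}, is a direct calculation of $\Ext^*(\cI,\cI)$ on an affine open set. It does not distinguish between the two cases above.
\end{itemize}

The second step uses neither the hypersurface hypothesis nor the spherical condition, and so it also gives the following.

\begin{cor}[=\ref{threefold}]
In the setup \ref{global setup}, if $X$ is a smooth $3$-fold then $\twist$ is an autoequivalence of $\Db(\coh X)$.
\end{cor}

\subsection{Relation to Earlier Work}
In \cite[\S4]{DW}, the equivalence of the two conditions is proved in four cases, using the contraction theorem of \cite{DW2}, an induction with the depth lemma, a rank count, and Auslander--Reiten duality on surfaces. The tilting property of $\cI$ is then imported from mutation theory, namely from \cite[A.3, A.5]{HomMMP} in codimension two, and from \cite[5.10]{DW1} in codimension three. None of these inputs is needed here, and no result of \cite{DW} is assumed. We do retain from that paper the two resolutions \eqref{resolutions}, and the idea of globalising by means of the unit and counit.

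Godinho \cite{Go1} removes the hypersurface hypothesis from the last assertion of \ref{main intro}, assuming that $\cD$ is both perfect and relatively spherical, through a theory of twists for ring morphisms and Frobenius categories. She characterises these two assumptions together by periodicity and Ext vanishing, and \ref{local thm}\eqref{local 3} is the hypersurface form of that condition. In \cite{Go2} she uses spherical functors to treat idempotent ideals of Gorenstein orders in dimensions two and three, when the quotient is perfect, finite dimensional, and either self-injective or of finite global dimension. Zhang \cite{Zhang} constructs spherical functors from periodic derived quotients. These papers also describe cotwists, which we do not consider.

The model for \ref{tilting thm} is the study of tilting ideals in Calabi--Yau algebras by Iyama--Reiten \cite{IR} and Buan--Iyama--Reiten--Scott \cite{BIRS}; see also \cite[4.2]{CBK}. Testing an $\Ext^1$ group in codimension two is a device familiar from \cite{IW}, and deducing generation from the opposite side goes back to Miyashita \cite{Miyashita}. What we add is the splitting argument in \ref{local thm}, the use of \eqref{Ext2} in place of both the depth induction and Auslander--Reiten duality, and the uniform criterion \ref{tilting thm}.

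\subsection{Conventions}
The ground field $\K$ is algebraically closed, of any characteristic. Modules are finitely generated right modules unless stated otherwise, and $\add N$ consists of the summands of finite sums of copies of $N$. A coherent sheaf is Cohen--Macaulay if each of its non-zero stalks at closed points has depth equal to the dimension of its support.

\section{Contractions and Duality}\label{sec setting}

This section fixes the setting, and records the one consequence of crepancy that is needed.

\subsection{Setting}
\begin{setup}\label{global setup}
Let $f\colon X\to Y$ be a projective birational morphism of normal varieties of dimension $d\geq 2$, with $Y$ quasi-projective and $\Rf_*\cO_X=\cO_Y$. Let $Z\subset Y$ be the non-isomorphism locus. Let $\cP=\cO_X\oplus\cP_0$ be a vector bundle on $X$, put $\cQ:=f_*\cP$ and $\cB:=f_*\sEnd_X(\cP)$, and assume the following.
\begin{enumerate}
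\item\label{setup 1} $\cB\cong\sEnd_Y(\cQ)$ via the natural map.
\item\label{setup 2} $\cP$ is a relative tilting bundle: $\Rf_*\sEnd_X(\cP)=\cB$, and $\Rf_*\RsHom_X(\cP,-)$ is an equivalence $\Db(\coh X)\to\Db(\coh(Y,\cB))$.
\item\label{setup 3} $f$ is crepant: $Y$ is Gorenstein in a neighbourhood of $Z$, and $f^!\cO_Y\cong\cO_X$ over the Gorenstein locus.
\end{enumerate}
\end{setup}

The first two conditions are \cite[2.3]{DW}, and the third is crepancy as it is used there. Since the Gorenstein locus is open, the requirement on $Y$ in \eqref{setup 3} follows from the hypersurface hypothesis of \ref{main intro}.

By standard tilting theory, $\cP$ and its dual $\cV:=\cP^*$ restrict to tilting bundles over every affine open subset of $Y$. Setting $\cA:=f_*\sEnd_X(\cV)=\cB^{\op}$, there is thus an equivalence
\[
G:=f^{-1}(-)\Lotimes{f^{-1}\cA}\cV\colon\Db(\coh(Y,\cA))\to\Db(\coh X),
\]
which over each affine open set matches the perfect complexes on the two sides.

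The ideal $\cI\subseteq\cA$ consists of those endomorphisms of $\cQ$ whose stalks factor through free modules of finite rank. Equivalently $\cI=\cA e\cA$, where $e$ is the idempotent of the trivial summand, and so $\cI^2=\cI$. Put
\[
\cD:=\cA/\cI,\qquad \cE:=G(\cD),\qquad \twist:=G\circ\RsHom_{\cA}(\cI,-)\circ G^{-1}.
\]
Thus $\cE$ is perfect if and only if $\pd_{\cA(V)}\cD(V)<\infty$ for all affine open $V\subseteq Y$. Away from $Z$ the sheaf $\cQ$ is locally free, so $\Supp\cD\subseteq Z$. As $Y$ is normal, $Z$ has codimension at least two.

\begin{defin}\label{def sph}
Let $z\in Z$ be a closed point, let $A$ be the basic algebra of $\widehat{\cA}_z$, and let $D$ be its quotient corresponding to $\widehat{\cD}_z$. Then $D$, or $\cD$ at $z$, is called \emph{relatively spherical} if there is an integer $t$ such that, for every simple $D$-module $T$, the space $\Ext^j_A(D,T)$ is $\K$ when $j\in\{0,t\}$ and is zero otherwise.
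\end{defin}

\begin{remark}
The integer $t$ may depend on $z$. The passage to basic algebras is left implicit in \cite[5.6]{DW}, but is made in \cite[\S4.2, 4.11]{DW}. It is needed already for $j=0$, since $\Hom_A(D,T)=T$.
\end{remark}

\subsection{Symmetric Orders}
Let $R$ be a commutative noetherian Gorenstein ring. A module-finite $R$-algebra $A$ is a \emph{symmetric $R$-order} if it is maximal Cohen--Macaulay (MCM) over $R$, and $\Hom_R(A,R)\cong A$ as $A$-bimodules. This property passes to localisations, to completions, to $A^{\op}$, and to $\varepsilon A\varepsilon$ for any idempotent $\varepsilon$. The next two lemmas are well known; see \cite[\S3]{IR} for the second.

\begin{lemma}\label{is symmetric}
In the setup \ref{global setup}, if $V=\Spec R\subseteq Y$ is open and Gorenstein, then $A=\cA(V)$ is a symmetric $R$-order.
\end{lemma}
\begin{proof}
On $U=f^{-1}(V)$, Grothendieck duality, crepancy and the trace pairing give
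\[
\RHom_R(A,R)\cong\RHom_U(\sEnd\,\cV,\cO_U)\cong\mathbf{R}\Gamma(U,\sEnd\,\cV)=A.
\]
These are natural in both copies of $\cV$, and so respect the bimodule structure.
\end{proof}

\begin{lemma}\label{duality}
Let $A$ be a symmetric $R$-order, and $L$ a non-zero $A$-module.
\begin{enumerate}
\item\label{duality 1} $\Ext^j_A(L,A)\cong\Ext^j_R(L,R)$ as left $A$-modules, for all $j$.
\item\label{duality 2} If $\pd_AL\leq n$, then $\Ext^n_A(L,-)\cong-\otimes_A\Ext^n_R(L,R)$.
\item\label{duality 3} If $\pd_AL$ is finite, it is the largest $j$ with $\Ext^j_R(L,R)\neq0$. In particular, it is at most $\dim R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is adjunction, since $A\cong\RHom_R(A,R)$. In (2) the functor $\Ext^n_A(L,-)$ is right exact, so it is given by tensoring with its value on $A$. Part (3) follows from (1) and (2).
\end{proof}

\section{Spherical Properties via Matrix Factorisations}\label{sec local}

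This section proves the complete local form of the criterion in \ref{main intro}.

\subsection{Two Exact Sequences}
\begin{setup}\label{local setup}
Let $R$ be a complete local hypersurface with residue field $\K$. Let $N=R\oplus K$, where $K\neq0$ is a sum of pairwise non-isomorphic, non-free, indecomposable modules, and suppose that $A:=\End_R(N)$ is a symmetric $R$-order. Write $e$ for the projection onto $R$, put $D:=A/AeA$, and suppose that $c:=\dim R-\dim_RD\geq2$.
\end{setup}

The module $K$ is MCM, being an $R$-summand of $A$. By Eisenbud's theorem on matrix factorisations \cite[\S6]{Eisenbud}, the minimal syzygy $\Omega$ is an involution on the isomorphism classes of non-free indecomposable MCM $R$-modules, and there are exact sequences
\begin{equation}\label{MF}
0\to\Omega K\to F\to K\to0,\qquad 0\to K\xrightarrow{i}F\xrightarrow{p}\Omega K\to0
\end{equation}
with $F$ free. Counting indecomposable summands shows that
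\begin{equation}\label{add implies iso}
\Omega K\in\add N\ \Longrightarrow\ \Omega K\cong K.
\end{equation}

Since $R$ is a summand of $N$, the functor $H:=\Hom_R(N,-)\colon\fmod R\to\fmod A$ is fully faithful, and it identifies $\add N$ with the projective $A$-modules. A map $N\to K$ factors through a free module exactly when it lifts to $F$, and $\Ext^1_R(N,F)=0$. Hence applying $H$ to \eqref{MF} gives exact sequences
\begin{gather}
0\to H\Omega K\to HF\to HK\to D\to0,\label{seq 1}\\
0\to HK\to HF\xrightarrow{Hp}H\Omega K\to\Ext^1_R(K,K)\to0.\label{seq 2}
\end{gather}
As usual, $K$ is called \emph{rigid} if $\Ext^1_R(K,K)=0$.

\begin{lemma}\label{codim}
In the setup \ref{local setup}, the following hold.
\begin{enumerate}
\item\label{codim 1} $D$ is Cohen--Macaulay with $\pd_AD<\infty$ if and only if $\pd_AD\leq c$.
\item\label{codim 2} $K$ is rigid if and only if $c\geq3$.
\end{enumerate}
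\end{lemma}
\begin{proof}
By local duality \cite[3.5.11]{BH}, the smallest $j$ with $\Ext^j_R(D,R)\neq0$ is $c$, and the largest is $\dim R-\depth_RD$. Thus (1) follows from \ref{duality}\eqref{duality 3}. For (2), the sequence \eqref{seq 1} and full faithfulness of $H$ give
\begin{equation}\label{Ext2}
\Ext^2_A(D,A)\cong\Cok\bigl(\Hom_R(F,N)\to\Hom_R(\Omega K,N)\bigr)\cong\Ext^1_R(K,K).
\end{equation}
By \ref{duality}\eqref{duality 1} the left-hand side is $\Ext^2_R(D,R)$, which vanishes exactly when $c\geq 3$.
\end{proof}

\subsection{The Local Criterion}
\begin{thm}\label{local thm}
In the setup \ref{local setup}, the following are equivalent.
\begin{enumerate}
\item\label{local 1} $D$ is a Cohen--Macaulay $R$-module, and $\pd_AD<\infty$.
\item\label{local 2} $D$ is relatively spherical.
\item\label{local 3} Either $\Omega K\cong K$, or $K$ is rigid.
\end{enumerate}
These conditions hold if $c\geq3$, and they imply that $\pd_AD\leq3$ and $\pd_{A^{\op}}D\leq3$.
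\end{thm}
\begin{proof}
The simple $D$-modules $T$ are the tops of the indecomposable summands of $HK$. Since $A$ is basic, they satisfy $\Hom_A(HK,T)=\K$ and $\Hom_A(HF,T)=0$.

\smallskip\noindent
(3)$\Rightarrow$(1),(2) In the two respective cases, \eqref{seq 1} and \eqref{seq 2} give projective resolutions
\begin{equation}\label{resolutions}
\begin{gathered}
0\to HK\to HF\to HK\to D\to0,\\
0\to HK\to HF\to HF\to HK\to D\to0.
\end{gathered}
\end{equation}
Applying $\Hom_A(-,T)$ gives (2). The length is at most $c$ by \ref{codim}\eqref{codim 2}, so (1) holds by \ref{codim}\eqref{codim 1}.

\smallskip\noindent
(1)$\Rightarrow$(3) If $K$ is not rigid, then $\pd_AD\leq c=2$ by \ref{codim}. Thus $H\Omega K$ is projective by \eqref{seq 1}, and so $\Omega K\cong K$ by \eqref{add implies iso}.

\smallskip\noindent
(2)$\Rightarrow$(3) The minimal projective resolution of $H\Omega K$ is obtained by applying $H$ to a complex
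\[
\cdots\to Q_3\xrightarrow{\partial}Q_2\xrightarrow{q}\Omega K,\qquad Q_j\in\add N.
\]
Splicing with \eqref{seq 1} gives a projective resolution of $D$. By minimality, and since $\Hom_A(HF,T)=0$, we have $\Ext^j_A(D,T)=\Hom_A(HQ_j,T)$ for all $j\geq2$ and all simple $D$-modules $T$. Hence $Q_j$ is free whenever $j\neq t$. In particular, at least one of $Q_2$ and $Q_3$ is free.

If $Q_2$ is free, then $q$ factors through $p$. As $Hq$ is surjective so is $Hp$, and thus $K$ is rigid by \eqref{seq 2}.

If $Q_3$ is free, we claim that $q$ splits. Since $F,K\in\add N$, exactness of the resolution gives first $u\colon F\to Q_2$ with $qu=p$, and then $v\colon K\to Q_3$ with $\partial v=ui$. As $\Omega K$ is MCM, $\Ext^1_R(\Omega K,Q_3)=0$, so $v=wi$ for some $w\colon F\to Q_3$. Now $(u-\partial w)i=0$, so $u-\partial w=sp$ for some $s\colon\Omega K\to Q_2$. Then $qsp=qu=p$, whence $qs=1$. Thus $\Omega K\in\add N$, and $\Omega K\cong K$ by \eqref{add implies iso}.

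\smallskip
Finally, $c\geq3$ implies (3) by \ref{codim}\eqref{codim 2}, and (3) gives $\pd_AD\leq3$ by \eqref{resolutions}. The functor $(-)^*=\Hom_R(-,R)$ is an exact duality on MCM modules, so it preserves rigidity, and dualising \eqref{MF} shows that $\Omega(K^*)\cong(\Omega K)^*$. Hence (3) passes to $K^*$, and the same bound holds over $A^{\op}\cong\End_R(R\oplus K^*)$.
\end{proof}

\section{Twist Functors via Idempotent Ideals}\label{sec twist}

This section proves the tilting criterion, which is independent of \S\ref{sec local}, and then deduces the global results.

\subsection{Tilting Ideals}
We use the tilting theorem in the following form \cite{Rickard,Keller}. Let $I$ be an $A$-bimodule which is perfect as a right module. If $A\to\RHom_A(I,I)$ is an isomorphism, and the right module $A$ lies in the thick subcategory generated by $I$, then the adjoint functors $-\Lotimes{A}I$ and $\RHom_A(I,-)$ are inverse autoequivalences of $\mathrm{D}(\Mod A)$.

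\begin{thm}\label{tilting thm}
Let $A$ be a symmetric $R$-order, and $I$ a two-sided ideal with $I^2=I$. Suppose that $D:=A/I$ is supported in codimension at least two in $\Spec R$, and has projective dimension at most three over both $A$ and $A^{\op}$. Then $-\Lotimes{A}I$ and $\RHom_A(I,-)$ are inverse autoequivalences of $\Db(\fmod A)$.
\end{thm}
\begin{proof}
We may assume that $D\neq0$, and choose an $R$-regular sequence $x,y$ annihilating $D$. By \ref{duality}\eqref{duality 1} and Rees' lemma \cite[1.2.4]{BH},
\[
\Hom_A(D,A)=0=\Ext^1_A(D,A),\qquad\Ext^2_A(D,A)\cong\Hom_R(D,R/(x,y)).
\]
Further $\Hom_A(I,D)=0$, because $I^2=I$ and $DI=0$. The long exact sequences for $0\to I\to A\to D\to0$ therefore give
\begin{gather}
\End_A(I)=\Hom_A(I,A)\cong A,\label{End}\\
\Ext^1_A(I,I)\hookrightarrow\Ext^1_A(I,A)\cong\Hom_R(D,R/(x,y)),\label{Ext1}
\end{gather}
where $A$ acts in \eqref{End} by left multiplication.

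Next, whenever $n\geq2$ and $\pd_AD\leq n$, by \ref{duality}\eqref{duality 2} we have
\begin{equation}\label{top Ext}
\Ext^{n-1}_A(I,I)\cong\Ext^n_A(D,I)\cong I\otimes_A\Ext^n_R(D,R)=0,
\end{equation}
since $I^2=I$ and $I$ annihilates $\Ext^n_R(D,R)$. Taking $n\geq3$ shows that $\Ext^j_A(I,I)=0$ for $j\geq2$. After localising at a prime $\p$ of height two, \ref{duality}\eqref{duality 3} allows $n=2$, and so $\Ext^1_A(I,I)_\p=0$. But by \eqref{Ext1}, any associated prime of $\Ext^1_A(I,I)$ is associated to $R/(x,y)$, and so has height two. Hence $\Ext^1_A(I,I)=0$, and $A\cong\RHom_A(I,I)$.

The same argument applies on the left. Applying $\Hom_{A^{\op}}(-,I)$ to a projective resolution of length two of the left module $I$ thus gives an exact sequence of right modules
\[
0\to A\to I_0\to I_1\to I_2\to0,\qquad I_j\in\add I.
\]
So the tilting theorem applies. Both functors preserve $\Db(\fmod A)$, since $I$ is perfect on both sides and $A$ is module-finite over $R$.
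\end{proof}

\begin{cor}\label{global tilting}
In the setup \ref{global setup}, suppose that $\cD(V)$ has projective dimension at most three over $\cA(V)$ on both sides, for each affine open $V\subseteq Y$. Then $\twist$ is an autoequivalence of $\Db(\coh X)$.
\end{cor}
\begin{proof}
The adjoint functors $-\Lotimes{\cA}\cI$ and $\RsHom_{\cA}(\cI,-)$, with their unit and counit, commute with restriction to open sets. Cover $Y$ by $Y\setminus Z$ and finitely many Gorenstein affine open sets. On the first $\cI=\cA$, and on the others \ref{tilting thm} applies, by \ref{is symmetric}. Hence both functors preserve $\Db(\coh(Y,\cA))$, and there the unit and counit are isomorphisms. Conjugating by $G$ gives the result.
\end{proof}

\subsection{Proof of the Twist Theorem}
\begin{thm}\label{main}
In the setup \ref{global setup}, suppose that $\widehat{\cO}_{Y,z}$ is a hypersurface at each closed point $z\in Z$. Then the two conditions below are equivalent.
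\begin{enumerate}
\item The sheaf $\cD$ is Cohen--Macaulay, and the complex $\cE$ is perfect.
\item At each closed point of $Z$, the sheaf $\cD$ is relatively spherical.
\end{enumerate}
Both hold when $\dim Z\leq d-3$, and either implies that $\twist$ is an autoequivalence of $\Db(\coh X)$.
\end{thm}
\begin{proof}
Points where $\cD$ vanishes impose no condition, so let $z\in\Supp\cD\subseteq Z$ be a closed point, and put $R=\widehat{\cO}_{Y,z}$. By \ref{is symmetric}, $\widehat{\cA}_z$ is a symmetric $R$-order. Its $R$-summand $\widehat{\cQ}_z$ is therefore MCM, and so $\widehat{\cA}_z\cong\End_R(\widehat{\cQ}_z^{\,*})$ by \ref{global setup}\eqref{setup 1}. Deleting repeated summands of $\widehat{\cQ}_z^{\,*}$ places the algebras $A$ and $D$ of \ref{def sph} in the setup \ref{local setup}, with $c\geq d-\dim Z\geq2$. This Morita equivalence does not change the depth, the dimension, or either projective dimension of $\widehat{\cD}_z$.

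\smallskip\noindent
(1)$\Rightarrow$(2) At each such $z$, condition \ref{local thm}\eqref{local 1} holds, and hence so does \ref{local thm}\eqref{local 2}.

\smallskip\noindent
(2)$\Rightarrow$(1) By \ref{local thm}, each $\widehat{\cD}_z$ is Cohen--Macaulay, and has projective dimension at most three on both sides. Thus $\cD$ is Cohen--Macaulay. Since Ext between finitely generated modules commutes with localisation and completion, the same bounds hold for $\cD(V)$ on every affine open $V$. In particular $\cE$ is perfect.

\smallskip
These bounds also show, by \ref{global tilting}, that $\twist$ is an autoequivalence. Lastly, if $\dim Z\leq d-3$ then $c\geq3$ at every $z$, and so (2) holds by \ref{local thm}.
\end{proof}

\subsection{Application to Threefolds}
\begin{cor}\label{threefold}
In the setup \ref{global setup}, if $X$ is a smooth $3$-fold then $\twist$ is an autoequivalence of $\Db(\coh X)$.
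\end{cor}
\begin{proof}
Here $Y$ is Gorenstein, being smooth away from $Z$. For $V\subseteq Y$ affine open, $\cA(V)$ and its opposite are endomorphism rings of tilting bundles on the smooth variety $f^{-1}(V)$. Hence $\cD(V)$ has finite projective dimension on both sides. By \ref{duality}\eqref{duality 3} this is at most three, so \ref{global tilting} applies.
\end{proof}

\begin{remark}
This gives the autoequivalence of \cite[6.5]{DW} with no restriction on the fibres. It also applies to the two outer crepant resolutions of $uv=x^2y$, for which $\cD$ is not relatively spherical \cite[6.4]{DW}. The conditions of \ref{main} are therefore not necessary for $\twist$ to be an autoequivalence.
\end{remark}

\end{document}
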